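\documentclass[3p]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,bm}
\newcommand{\uvec}[1]{{\bf \hat{#1}}}
\newcommand{\eq}[1]{Eq.~(\ref{#1})}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\cn}{\operatorname{cn}}
\newcommand{\dn}{\operatorname{dn}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\EE}{\mathsf{E}}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\begin{frontmatter}
\title{Ground state modes: Sharp energy bounds for every total spin and momentum in a one-dimensional ferromagnetic spin chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the least energy of a classical Heisenberg ferromagnetic ring for every value of its total spin and momentum. In each such sector the minimum is attained by exactly one mode, up to rotations and translations. This mode is an explicit conical or elliptic travelling wave, and it is nonlinearly stable. The proof rests on a sum rule that writes the excess energy of an arbitrary chain as a series of non-negative terms. For reflection symmetric chains, which include the `belt-trick' breathers, the momentum reduces to the parity of the twist. The bounds $0$ and $4\pi^2/L$ proposed for even and odd twist are thereby replaced by optimal bounds at every magnetization. At zero total spin the order of the two is reversed.
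\end{abstract}
\end{frontmatter}

\section{Introduction}
The classical Heisenberg ferromagnet (HF) in one dimension is a basic example of an integrable field theory \cite{lak,takh,zt,ft}. On a ring of length $L$, its symmetries conserve the energy, the total spin and the momentum. The momentum is the signed area enclosed by the spin vector on the unit sphere, and is defined modulo $4\pi$ \cite{tw,hal}. Since an isolated ring cannot change its total spin or its momentum, the natural question about its ground states is how small the energy can be when both are prescribed.

Rahul and Murugesh \cite{rm} (see also \cite{rm2}) found breathers of the ring that change the twist of the spin field by two, in the manner of the `belt trick'. They concluded that the configurations fall into two sectors, with energy at least $0$ for even twist and at least $4\pi^2/L$ for odd twist. The second bound comes from Fenchel's theorem \cite{fen}, which concerns chains of zero total spin. It cannot hold for all chains of odd twist, since a narrow cone about the lattice axis has twist one and arbitrarily small energy.

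In this paper the parity of the twist is replaced by the momentum, and the optimal bound is found for every momentum and every total spin. We identify all the chains that attain it, and prove that they are stable. We also show that the two sectors of \cite{rm} are truly topological within a symmetry class containing their breathers, and give the optimal bound in each of them at every magnetization.

The question has a long history. Sutherland \cite{suth} studied its quantum version by the Bethe ansatz. Dhar and Shastry \cite{ds} argued that the lowest states of given momentum are conical waves of one turn; the classical counterpart follows from the isoperimetric inequality on the sphere \cite{wei}. The elliptic waves that appear below are known. They are `two-cut' solutions in the language of \cite{bmsz,kmmz}, and their moduli space is explored in \cite{bbg}. They are also the tangent fields of Kida's vortex filaments \cite{kida} and of Kirchhoff rods \cite{is}. Recently, Sampedro and Vega \cite{sv} have organized such waves into bifurcation branches, and Aiki and Higaki \cite{ah} have proved the nonlinear stability of the circular filament, whose tangent field is the helicoid of one turn. Related minimization problems for the nonlinear Schr\"odinger equation are treated in \cite{glt,klt}. None of these works decides which elliptic waves minimize the energy among all spin chains, or whether they do so uniquely. That is what is proved here.

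Our method treats the trace of the monodromy matrix as the unknown of an extremal problem for entire functions. Alternation arguments and interpolation formulas for such problems go back to Chebyshev, Zolotarev, Akhiezer and Boas \cite{akh,boas}. The idea of characterizing finite-gap waves as constrained minimizers is found in the work of Lax \cite{lax}.

\section{Ground state modes in the 1-D HF}\label{sec:modes}
By a \emph{chain} we mean an $L$-periodic unit vector field $\uvec{S}(x)$ of finite energy, that is, of Sobolev class $H^1$. Its energy and magnetization are
\begin{equation}
E=\int_0^L|\uvec{S}_x|^2\,dx,\qquad m=\frac1L\Big|\int_0^L\uvec{S}\,dx\Big|,
\end{equation}
and it evolves by the Landau--Lifshitz equation (LLE)
\begin{equation}\label{ll}
\uvec{S}_t=\uvec{S}\times\uvec{S}_{xx}.
\end{equation}
We set $L=1$. For a general length, all energies are to be divided by $L$.

Let ${\bf S}=\sum_iS_i\sigma_i$, and let $g(x)\in{\rm SU}(2)$ be a parallel frame:
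\begin{equation}\label{frame}
g_x=\tfrac12{\bf S}_x{\bf S}\,g,\qquad g(0)^{-1}{\bf S}(0)g(0)=\sigma_3 .
\end{equation}
As ${\bf S}$ and ${\bf S}_x$ anticommute, $g^{-1}{\bf S}g=\sigma_3$ for all $x$. Hence
\begin{equation}
g(1)=g(0)e^{-i\theta\sigma_3}
\end{equation}
for an angle $\theta$, defined modulo $2\pi$. The momentum, or enclosed area, is $2\theta$. Smooth solutions of the LLE conserve $E$, $m$ and $\theta$ \cite{tw,hal}. The chains with given $m$ and $\theta$ form the \emph{sector} $(m,\theta)$. Only uniform chains have $m=1$, so we take $m<1$. Two kinds of modes will be needed.

\medskip
\noindent{\bf Case i --- conical modes:}
For an integer $n\neq0$ and $0<\beta\le\pi/2$, let
\begin{equation}\label{cone}
\uvec{S}_*=\cos\beta\,\uvec{x}+\sin\beta\,\big(\cos(2\pi nx)\,\uvec{y}+\sin(2\pi nx)\,\uvec{z}\big).
\end{equation}
The magnetization, angle and energy of this mode are
\begin{equation}\label{conedata}
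m=\cos\beta,\qquad \theta=\pi n(1-m),\qquad e=4\pi^2n^2(1-m^2).
\end{equation}
We call it \emph{admissible} if $n^2(1-m^2)\le1$.

\medskip
\noindent{\bf Case ii --- elliptic modes:}
Let $\sn,\cn,\dn$ and $Z$ be Jacobi's functions of modulus $k\in(0,1)$. Let $K$ be the complete integral of the first kind, and $K',\EE'$ the complete integrals of the first and second kind with complementary modulus. Put
\begin{equation}
B(u)=K'Z(u)+\frac{\pi u}{2K},\qquad A(u)=B(u+iK')=B(u)+K'\,\frac{\cn u\,\dn u}{\sn u}.
\end{equation}
By the standard properties of $Z$ and Legendre's relation \cite{ww}, $B$ is odd, its only singularities are simple poles congruent to $iK'$, and
\begin{equation}\label{AB}
\begin{gathered}
B(u+2K)=B(u)+\pi,\qquad B(u+2iK')=B(u),\\
A'(u)=\EE'-\frac{K'}{\sn^2u},\qquad B'(u)=\EE'-k^2K'\sn^2u .
\end{gathered}
\end{equation}
Since $k^2K'<\EE'<K'$, we have $A'<0<B'$ on the real axis.

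Choose $r\in\{1,2\}$, a real number $a$ modulo $2K$, and $b\in(0,2K)$, subject to the closing condition
\begin{equation}\label{close}
r\,[A(b)+B(b-a)]\in\pi\mathbb{Z},
\end{equation}
and define
\begin{equation}\label{elldata}
\begin{gathered}
\mu=\frac{A'(b)+B'(b-a)}{A'(b)-B'(b-a)},\qquad m=|\mu|<1,\qquad \theta=2r\,[B(a)+B(b-a)],\\
e=16\,r^2K'\,\big(\EE'-k^2K'\sn^2a\big).
\end{gathered}
\end{equation}
We call these parameters, and the mode they define below, \emph{admissible} if either $r=1$, or $r=2$ and $\mu\le0$.

To construct the mode, consider
\begin{equation}\label{Lp}
\begin{aligned}
\Lambda(u)&=r[A(u)-B(u-a)]-r[A(b)-B(b-a)],\\
p(u)&=r[A(u)+B(u-a)]-r[A(b)+B(b-a)].
\end{aligned}
\end{equation}
The function $\Lambda$ is elliptic of order two, with periods $2K,2iK'$ and with poles at $0$ and $a+iK'$. It is invariant under $\iota(u)=a+iK'-u$, and behaves like $rK'/u$ at the origin. Therefore
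\begin{equation}\label{Q}
\big(rK'\Lambda'\big)^2=Q(\Lambda),
\end{equation}
where $Q$ is a monic quartic whose four distinct roots are the values of $\Lambda$ at the fixed points of $\iota$. As $u$ runs over $(0,2K)$, $\Lambda$ decreases from $+\infty$ to $-\infty$ with $\Lambda'<0$. So $Q$ is positive on the real axis, and has two roots $z_1,z_2$ in the upper half plane.

Write $(\lambda-z_1)(\lambda-z_2)=X(\lambda)+iY(\lambda)$ with real polynomials $X,Y$. The elliptic mode $\uvec{S}_*$ is the solution of the Lagrange top equations
\begin{equation}\label{top}
\uvec{S}_x=-2\,\uvec{S}\times{\bf W}_1,\qquad {\bf W}_{1,x}=-2\,\uvec{S}\times{\bf W}_0,\qquad {\bf W}_{0,x}=0,
\end{equation}
for which $\lambda^2\uvec{S}+\lambda{\bf W}_1+{\bf W}_0=X(\lambda)\uvec{x}+Y(\lambda)\uvec{y}$ at $x=0$. We shall see that it has period $1$, lies in the sector $(m,\theta)$ of \eq{elldata}, and has energy $e$. From \eq{top},
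\[
\uvec{S}\times\uvec{S}_{xx}=4{\bf W}_0\times\uvec{S}-2(\uvec{S}\cdot{\bf W}_1)\uvec{S}_x,
\]
where $\uvec{S}\cdot{\bf W}_1$ is constant. Under the LLE the mode thus travels and precesses without change of shape.

\begin{theorem}
\leavevmode
\begin{enumerate}
\item[(a)] Every sector with $0\le m<1$ and $-\pi<\theta\le\pi$ contains an admissible mode. It is conical if $\theta=\pi n(1-m)$ for an integer $n\ne0$ with $n^2(1-m^2)\le1$. It is elliptic with $r=2$ if $|\theta|<\pi(1-m)$. It is elliptic with $r=1$ in all other cases.
\item[(b)] Let $\uvec{S}_*$ be an admissible mode, with energy $e$ given by \eq{conedata} or \eq{elldata}. Every chain in its sector satisfies
\begin{equation}\label{main}
E\ge e .
\end{equation}
Equality holds only for the chains $\mathsf{O}\,\uvec{S}_*(x+x_0)$, with $\mathsf{O}\in{\rm SO}(3)$.
\item[(c)] Every admissible mode is orbitally stable. That is, for each $\epsilon>0$ there is a $\delta>0$ such that a smooth periodic solution of the LLE that starts within $\delta$ of $\uvec{S}_*$ in $H^1$ always stays within $\epsilon$, in $H^1$, of the set of rotations and translations of $\uvec{S}_*$.
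\end{enumerate}
\end{theorem}

In particular $e$ depends only on the sector, and we may write $e(m,\theta)$. Part (b) is proved in Section~\ref{sec:sum}, and parts (a) and (c) in Section~\ref{sec:all}.

\section{The spinor monodromy}\label{sec:mono}
For any chain, consider the spatial half of the Lax pair and its Floquet discriminant,
\begin{equation}
\bm\Phi_x=i\lambda{\bf S}\bm\Phi,\qquad \bm\Phi(0,\lambda)={\bf I},\qquad f(\lambda)=\tfrac12\operatorname{tr}\bm\Phi(1,\lambda).
\end{equation}
The matrix $\bm\Phi$ is entire in $\lambda$ and satisfies $\|\bm\Phi(x,\lambda)\|\le e^{x|\im\lambda|}$ for $x\ge0$. For real $\lambda$ it belongs to ${\rm SU}(2)$, so that
\begin{equation}\label{bound}
-1\le f(\lambda)\le1\qquad(\lambda\in\mathbb{R}).
\end{equation}
The quantities $m$, $\theta$ and $E$ can all be read off from $f$:
\begin{align}
f(\lambda)&=1-\tfrac12m^2\lambda^2+O(\lambda^3), &&\lambda\to0,\label{f0}\\
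f(\lambda)&=\cos(\lambda-\theta)+o\big(e^{|\im\lambda|}\big), &&|\lambda|\to\infty,\label{finf}\\
f(-iy)&=\tfrac12e^{y-i\theta}\Big(1-\frac{E}{8y}+o(y^{-1})\Big), &&y\to+\infty.\label{fE}
\end{align}
The first formula follows from two Picard iterations. The other two are derived in Appendix A for all chains of finite energy.

We shall use the circles $\Gamma_N=\{|\lambda-\theta|=(N+\frac12)\pi\}$. On them $|\sin(\lambda-\theta)|\ge c_0e^{|\im\lambda|}$, with $c_0>0$ independent of $N$.

\medskip
\noindent{\bf Case i:}
For the mode in \eq{cone}, $\bm\Phi=e^{-i\pi nx\sigma_1}\exp[ix(\lambda{\bf S}(0)+\pi n\sigma_1)]$. Put $c=-\pi n\cos\beta$ and $\kappa=\pi|n|\sin\beta$. The discriminant $f_*$ is then given by
\begin{equation}\label{conef}
f_*=(-1)^n\cos\sqrt Q,\qquad 1-f_*^2=QD^2,\qquad Q=(\lambda-c)^2+\kappa^2,\qquad D=(-1)^n\frac{\sin\sqrt Q}{\sqrt Q}.
\end{equation}
In the upper half plane, $1-f_*^2$ has a simple zero at $c+i\kappa$, and a double zero at $c+i\sqrt{\kappa^2-\ell^2\pi^2}$ for each integer $1\le\ell<\kappa/\pi$. Its number of zeros there, counted with multiplicity, is odd. It equals one exactly when the mode is admissible. For $\beta=\pi/2$, the double zeros are the eigenvalues of the breathers of \cite{rm}.

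\medskip
\noindent{\bf Case ii:}
By \eq{AB} and \eq{close}, $p$ changes by multiples of $2\pi$ under the periods of $\Lambda$, and $p\circ\iota=-p$ modulo $2\pi$. In particular $\sin p$ vanishes at the fixed points of $\iota$, which are the simple zeros of $\Lambda'$. Hence
\begin{equation}\label{ellf}
f_*=\cos p,\qquad D=\frac{\sin p}{-rK'\Lambda'}
\end{equation}
are entire functions of $\lambda=\Lambda(u)$. They are real on the real axis, and $1-f_*^2=QD^2$.

For real $\lambda$ we regard $p$ as a function of $\lambda$ through $u\in(0,2K)$. Then $D=\sin p/\sqrt Q$, $p(0)=0$ and $p'(0)=\mu$. For large complex $\lambda$ we use the branch near $u=0$, where $u=rK'/\lambda+O(\lambda^{-2})$. Since $p-\Lambda=2r[B(u-a)-B(b-a)]$, this branch has the expansion
\begin{equation}\label{pinf}
p=\lambda-\theta+\frac{e}{8\lambda}+O(\lambda^{-2}),
\end{equation}
with $\theta$ and $e$ as in \eq{elldata}. Along the real axis, on the other hand,
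\begin{equation}\label{pends}
p-\lambda\to-\theta\quad(\lambda\to+\infty),\qquad p-\lambda\to-\theta+2\pi r\quad(\lambda\to-\infty).
\end{equation}

\begin{lemma}\label{real}
The elliptic mode has period $1$, and its discriminant is $f_*$.
\end{lemma}

The proof is in Appendix B. Comparison with Eqs.~(\ref{f0}) and (\ref{fE}) now confirms the values in \eq{elldata}. Admissibility enters through the next statement.

\begin{lemma}\label{zeros}
For admissible elliptic parameters all zeros of $D$ are real, and $p'>0$ at every zero other than the origin. If $r=1$, then $\mu>0$. If $\mu=0$, then $p$ vanishes at the origin either to order two, or to order three with $p'''(0)>0$.
\end{lemma}

\begin{proof}
By \eq{pinf}, $\lambda^2D=(1+o(1))\sin(\lambda-\theta)$ on $\Gamma_N$. For large $N$, Rouch\'e's theorem shows that $D$ has exactly $2N-1$ zeros inside $\Gamma_N$. By \eq{pends}, along the real diameter of $\Gamma_N$ the function $p$ passes from below to above each of the $2N+1-2r$ levels $\ell\pi$, with $-N+2r\le\ell\le N$. Each level is therefore attained an odd number of times, counted with multiplicity, and each such point is a zero of $D$.

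If $r=1$, these points exhaust the zeros. Each level is attained exactly once, and $p'>0$ there. This includes the level $0$, at the origin.

If $r=2$ and $\mu\le0$, the origin is not a simple upward crossing, so the level $0$ is attained at least three times. Again the zeros are exhausted. Every other level is attained once, with $p'>0$. On the real axis $p$ is a positive function times $\lambda(\lambda-\alpha_1)(\lambda-\alpha_2)$, with $\alpha_1,\alpha_2$ real. If $\mu<0$, then $\alpha_1\alpha_2<0$, and $p'>0$ at both points. If $\mu=0$, we may take $\alpha_2=0$. Then either $\alpha_1\ne0$ and $p'(\alpha_1)>0$, or $\alpha_1=0$ and $p'''(0)>0$.
\end{proof}

In general the discriminant does not determine a chain: a breather has the same discriminant as its seed. It does so when $D$ has only real zeros.

\begin{lemma}\label{rigid}
Suppose that the discriminant of a chain satisfies $1-f^2=QD^2$. Here $Q$ is a monic polynomial of degree $2$ or $4$, positive on the real axis, and $D$ is a real entire function with only real zeros. Then $Q$ determines the chain up to rotations and translations. If $Q$ has degree $2$, the chain is a rotated admissible conical mode.
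\end{lemma}

This too is proved in Appendix B.

\section{A sum rule for the energy}\label{sec:sum}
Fix an admissible mode with data $m,\theta,e$, and set
\begin{equation}
R(\lambda)=\frac{\lambda-c}{\lambda^2D(\lambda)}\quad\text{(Case i)},\qquad R(\lambda)=\frac1{\lambda^2D(\lambda)}\quad\text{(Case ii)}.
\end{equation}
In both cases $R(\lambda)\sin(\lambda-\theta)\to1$ along the circles $\Gamma_N$ and along the negative imaginary axis. All poles of $R$ are real. Those different from the origin, denoted by $\lambda_\nu$, are simple and satisfy
\begin{equation}\label{weights}
f_*(\lambda_\nu)=\pm1,\qquad w_\nu:=f_*(\lambda_\nu)\operatorname*{Res}_{\lambda_\nu}R>0 .
\end{equation}
Indeed, in Case ii we have $w_\nu=\sqrt{Q(\lambda_\nu)}/(\lambda_\nu^2p'(\lambda_\nu))$, which is positive by Lemma~\ref{zeros}. In Case i, \eq{conef} gives $w_\nu=Q(\lambda_\nu)/\lambda_\nu^2$ for $\lambda_\nu\ne c$. The point $c$ is a zero of $D$ only if $\kappa=\pi$. It is then a double zero, and if $c\neq0$ it is a simple pole of $R$ with weight $2\pi^2/c^2$.

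Now take any chain with the same angle $\theta$, with discriminant $f$ and energy $E$, and put
\[
h=(f-f_*)R .
\]
Assume that $h$ has at most a simple pole at the origin, with residue $\rho_0$. Its residue at $\lambda_\nu$ is
\[
\rho_\nu=-w_\nu\,[1-f_*(\lambda_\nu)f(\lambda_\nu)],
\]
and $\rho_\nu\le0$ by \eq{bound}. By \eq{finf}, $h$ tends to zero uniformly on the circles $\Gamma_N$. Cauchy's formula gives
\begin{equation}\label{ml}
h(\lambda)=\frac{\rho_0}{\lambda}+\lim_{N\to\infty}\sum_{\lambda_\nu\text{ inside }\Gamma_N}\frac{\rho_\nu}{\lambda-\lambda_\nu}.
\end{equation}
Multiply by $\lambda$, set $\lambda=-iy$, and take real parts. The right side becomes $\rho_0+\sum_\nu\rho_\nu\,y^2/(y^2+\lambda_\nu^2)$. As $y\to\infty$, this tends to $\rho_0+\sum_\nu\rho_\nu$ by monotone convergence. The left side tends to $-(E-e)/8$, by \eq{fE}. We have obtained the sum rule
\begin{equation}\label{sum}
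E-e=-8\rho_0+8\sum_\nu w_\nu\,\big[1-f_*(\lambda_\nu)f(\lambda_\nu)\big],
\end{equation}
in which every term of the series is non-negative.

\begin{proof}[Proof of part (b)]
Let the chain lie in the sector of $\uvec{S}_*$. Then $f-f_*=O(\lambda^3)$ by \eq{f0}. In Case i, and in Case ii with $\mu\ne0$, the pole of $R$ at the origin has order three. So $h$ is regular there and $\rho_0=0$.

In Case ii with $\mu=0$ we have $m=0$, and \eq{bound} forces $f=1-\gamma\lambda^4+O(\lambda^5)$ with $\gamma\ge0$. If $p$ vanishes to order two, then $R$ has a pole of order four and $f-f_*=O(\lambda^4)$, so again $\rho_0=0$. If $p$ vanishes to order three, then $f_*=1+O(\lambda^6)$, and $R$ has a pole of order five with positive leading coefficient. Then $h$ has at most a simple pole, and $\rho_0\le0$.

In every case \eq{sum} gives $E\ge e$. If $E=e$, all the residues vanish, and \eq{ml} gives $f=f_*$. By Lemma~\ref{rigid}, the chain is then a rotation and translation of $\uvec{S}_*$.
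\end{proof}

The sum rule also compares different magnetizations. Suppose that $R=C\lambda^{-3}+\cdots$ at the origin. The constant $C$ is positive in Case i, and equals $\sqrt{Q(0)}/\mu$ in Case ii with $\mu\neq0$. For a chain in the sector $(\tilde m,\theta)$ we get $\rho_0=-\frac12C(\tilde m^2-m^2)$, and so
\begin{equation}\label{tangent}
E\ge e(m,\theta)+4C\,(\tilde m^2-m^2).
\end{equation}
Together with part (a), this shows that $e(m,\theta)$ is a convex function of $m^2$. It decreases strictly for $m<1-|\theta|/\pi$, and increases strictly for $m\ge1-|\theta|/\pi$.

\section{Existence in every sector, and stability}\label{sec:all}
We begin with two observations.

First, let $\uvec{S}_j$ be chains of bounded energy. A subsequence converges uniformly, and weakly in $H^1$, to a chain $\uvec{S}$ with $E[\uvec{S}]\le\liminf E[\uvec{S}_j]$. The magnetizations converge, and the discriminants converge locally uniformly. The frames in \eq{frame} are bounded in $H^1$, and the coefficients of that equation converge weakly in $L^2$. Along a further subsequence the frames therefore converge uniformly to a parallel frame of $\uvec{S}$, so the angles $\theta$ converge as well.

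Second, every sector contains a chain with
\begin{equation}\label{crude}
E\le\frac{144\pi^2}{1-m}.
\end{equation}
To see this, take $|\theta|\le\pi$, put $l=(1-m)/12$, and build a path on $[0,\frac12]$ as follows. Starting at the north pole, traverse a circle of signed area $\theta$ on an interval of length $l$. Descend a meridian on an interval of length $l$, and rest at the south pole. Return along the same meridian on an interval of length $l$, and rest at the north pole. On $[\frac12,1]$, repeat this path rotated by $\pi$ about the polar axis. The chain has momentum $2\theta$ and energy at most $12\pi^2/l$. Its total spin is along the polar axis. As the resting length is shifted from one pole to the other, the polar component takes every value in $[-m,m]$.

\begin{proof}[Proof of part (a)]
Let $\mathcal{H}$ be the set of sectors of admissible conical modes. In the strip $0\le m<1$, $|\theta|\le\pi$, it consists of segments of the lines $\theta=\pi n(1-m)$ issuing from the point $(1,0)$. Those with $n=\pm1$ extend to $m=0$. The others are shorter, and on them $|\theta|\le\pi|n|(1-m^2)\le\pi/|n|$. Let $\mathcal{A}_r$ be the set of sectors of admissible elliptic modes with the given $r$. From \eq{Q} we have
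\begin{equation}\label{periods}
\frac{2K}{rK'}=\int_{-\infty}^\infty\frac{d\lambda}{\sqrt Q},\qquad \frac{b}{rK'}=\int_0^\infty\frac{d\lambda}{\sqrt Q}.
\end{equation}
Recall that $K/K'$ increases strictly from $0$ to $\infty$ as $k$ runs over $(0,1)$.

\emph{Step 1: $\mathcal{A}_r$ is open in the region $m>0$.} Take admissible parameters with $\mu\ne0$. The derivative of the left side of \eq{close} with respect to $b$ is $r[A'(b)+B'(b-a)]\neq0$. Hence $b$ can be solved for continuously in terms of $(k,a)$ in a small disc, and the parameters remain admissible. We claim that the continuous map $(k,a)\mapsto(m,\theta)$ is injective on this disc.

By part (b), two admissible modes in the same sector have the same discriminant, and therefore the same $Q$. By \eq{periods} they have the same $k$. Then $\Lambda$ is the same for both, because $1/\Lambda$ solves a regular initial value problem at $u=0$, by \eq{Q}. The second pole of $\Lambda$ fixes $a$ modulo $2K$. This proves the claim, and the image of the disc is open by invariance of domain.

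\emph{Step 2: a limit of points of $\mathcal{A}_r$ that has $m<1$ and is not in $\mathcal{H}$ belongs to $\mathcal{A}_r$.} By part (b) and \eq{crude}, the corresponding modes $\uvec{S}_j$ have bounded energy. Pass to a weak limit $\uvec{S}$, with discriminant $f$. It lies in the limiting sector. By Lemma~\ref{zeros}, each $1-f_j^2$ has exactly two zeros in the upper half plane. By Hurwitz's theorem, $1-f^2$ has at most two. Its real zeros have even order, by \eq{bound}. Thus $1-f^2=QD^2$, where the monic polynomial $Q$, of degree $0$, $2$ or $4$, collects the non-real zeros, and $D$ is real entire with only real zeros.

Suppose that $Q$ is constant or has double roots. Then $1-f^2=\tilde D^2$ with $\tilde D$ real entire. The function $f+i\tilde D$ is of exponential type and has no zeros. It has modulus one on the real axis, and equals one at the origin. So $f=\cos\tau\lambda$ for some real $\tau$. Now \eq{finf} gives $|\tau|=1$, and \eq{f0} gives $m=1$, which is excluded. If $Q$ has degree two, Lemma~\ref{rigid} places the sector in $\mathcal{H}$, which is also excluded.

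So $Q$ has four simple non-real roots, and $Q_j\to Q$ by Hurwitz's theorem. By \eq{periods}, $k_j$ converges to some $k\in(0,1)$, and $b_j$ to some $b\in(0,2K)$. Along a subsequence, $a_j$ converges modulo $2K$. The closing condition, the admissibility condition and the formulas in \eq{elldata} all pass to the limit.

\emph{Step 3: connectedness.} In the cylinder $0<m<1$, $\theta\in\mathbb{R}/2\pi\mathbb{Z}$, the complement of $\mathcal{H}$ is the union of the triangle $\mathcal{T}=\{|\theta|<\pi(1-m)\}$ and a remaining set $\mathcal{U}$. The set $\mathcal{U}$ is connected. Indeed, starting at any of its points and moving directly away from $(1,0)$, one reaches the line $|\theta|=\pi$ at some $m>0$ without meeting $\mathcal{H}$.

Since $A(K)=B(K)=\pi/2$, the closing condition holds for the two families
\begin{equation}\label{seeds}
\begin{aligned}
&r=2,\ a=b=K: &&\theta=0, &&\mu=1-\frac{2\EE'}{K'},\\
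&r=1,\ a=0,\ b=K: &&\theta=\pi, &&\mu=\frac{2(K'-\EE')}{(1-k^2)K'}-1 .
\end{aligned}
\end{equation}
For $k$ near $1$ the first has $\mu<0$, and gives a point of $\mathcal{A}_2\cap\mathcal{T}$. The second gives a point of $\mathcal{A}_1\cap\mathcal{U}$. Steps 1 and 2 now imply $\mathcal{T}\subset\mathcal{A}_2$ and $\mathcal{U}\subset\mathcal{A}_1$. Finally, the sectors with $m=0$ and $|\theta|<\pi$ are limits of points of $\mathcal{T}$, so Step 2 applies to them. The sector $(0,\pi)$ is in $\mathcal{H}$.
\end{proof}

\begin{proof}[Proof of part (c)]
We use the compactness argument of Cazenave and Lions \cite{cl}. If the claim fails, there are solutions $\uvec{S}_j$ and times $t_j$ such that $\uvec{S}_j(\cdot,0)\to\uvec{S}_*$ in $H^1$, while $\uvec{S}_j(\cdot,t_j)$ stays at distance at least $\epsilon$ from the orbit of $\uvec{S}_*$. By the conservation laws, the values of $E$, $m$ and $\theta$ for $\uvec{S}_j(\cdot,t_j)$ tend to those of $\uvec{S}_*$. A weak limit of these chains lies in the sector of $\uvec{S}_*$ and has energy at most $e$. By part (b), it belongs to the orbit and has energy exactly $e$. The convergence is therefore strong in $H^1$, a contradiction.
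\end{proof}

Note that the perturbation in part (c) need not preserve the total spin, the momentum or any symmetry. For conical modes, the result covers the whole range $|n|\sin\beta\le1$, including its end point. Beyond that range a conical mode is not a ground state, since $1-f_*^2$ then has at least three zeros in the upper half plane.

\section{Energy bounds and topological sectors}
The twist of a chain is the winding number of $(S_2,S_3)$. It is defined when the spin never points along the lattice directions $\pm\uvec{x}$. For general chains its parity is not a topological invariant, because the sphere is simply connected and any two chains can be deformed into one another. Nor does the parity bound the energy: the mode in \eq{cone} with $n=1$ has twist one and energy $4\pi^2\sin^2\beta$.

The spatially periodic breathers of \cite{rm} have an additional property. Their $\uvec{y}$ component is even in $x$, and the other two components are odd. Equivalently,
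\begin{equation}\label{sym}
{\bf S}(-x)=\sigma_2{\bf S}(x)\sigma_2 .
\end{equation}
This symmetry is preserved by the LLE, with or without Gilbert damping. A symmetric chain is determined by a path on $[0,\frac12]$, which is arbitrary except that both its end points lie in $\{\pm\uvec{y}\}$. Up to a global rotation, the symmetric chains thus form exactly two connected components. They are labelled by
\[
\varepsilon=\uvec{S}(0)\cdot\uvec{S}(\tfrac12)=\pm1 .
\]
We claim that
\begin{equation}\label{parity}
e^{i\theta}=\varepsilon=(-1)^{\rm twist},
\end{equation}
the second equality holding whenever the twist is defined.

For the second equality, let $\phi(x)$ be a continuous polar angle of $(S_2,S_3)$. By \eq{sym}, $\phi(x)-\phi(0)$ is odd. So $\phi(\frac12)-\phi(0)$ is $\pi$ times the twist, and its cosine is $\varepsilon$.

For the first, put $T(x)=g(x)g(0)^{-1}$. Eqs.~(\ref{frame}) and (\ref{sym}) give $T(-x)=\sigma_2T(x)\sigma_2$, and periodicity gives $T(\frac12)=T(-\frac12)T(1)$. Also $T(\frac12)^{-1}{\bf S}(\frac12)T(\frac12)={\bf S}(0)$, which means $T(\frac12)^{-1}\sigma_2T(\frac12)=\varepsilon\sigma_2$. Therefore
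\[
T(1)=\sigma_2T(\tfrac12)^{-1}\sigma_2T(\tfrac12)=\varepsilon{\bf I},
\]
as required. This explains why the belt trick can change the twist only by an even number.

The even and odd sectors thus lie on the lines $\theta=0$ and $\theta=\pi$, where the ground states are given by \eq{seeds}. Write $s=\sqrt{1-k^2}$, let $K_s,\EE_s$ be the complete integrals of modulus $s$, and restore the length $L$. Every symmetric chain of magnetization $m<1$ satisfies
\begin{equation}\label{two}
E\ge\begin{cases}
\dfrac{64}{L}\,K_s\big[\EE_s-(1-s^2)K_s\big],\quad\text{where } m=\dfrac{2\EE_s}{K_s}-1, &\text{for even twist},\\[3mm]
\dfrac{16}{L}\,K_s\EE_s,\quad\text{where } m=\dfrac{2(K_s-\EE_s)}{s^2K_s}-1, &\text{for odd twist}.
\end{cases}
\end{equation}
In the first line $0<s\le s_*$, where $s_*\approx0.909$ is the root of $2\EE_s=K_s$. In the second $0\le s<1$, with $s=0$ understood as the helicoid of one turn. By continuity, each line covers all $m\in[0,1)$. The same bounds hold without the symmetry for all chains with $\theta=0$ and $\theta=\pi$, respectively.

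Both bounds are attained within the symmetric class. Take $\uvec{S}=\cos\phi\,\uvec{y}+\sin\phi\,\uvec{z}$, with
\[
\sin\frac\phi2=s\,\sn\Big(\frac{4K_sx}{L},s\Big)\quad\text{(even)},\qquad \phi=2\operatorname{am}\Big(\frac{2K_sx}{L},s\Big)\quad\text{(odd)}.
\]
Since $\sn^2$ has mean value $(K_s-\EE_s)/(s^2K_s)$, these chains have the magnetizations and energies in \eq{two}.

The bounds of \cite{rm} are the infima of \eq{two} over $m$, and they are approached at opposite ends of the range. The even bound tends to $0$ as $m\to1$, whereas the odd bound diverges there. For the helicoid of one turn we have $C=2\pi^2$ in \eq{tangent}, which yields the simple estimate
\[
E\ge\frac{4\pi^2}{L}\,(1+2m^2)\qquad\text{for odd twist}.
\]
At $m=0$, where the breathers live, the odd bound is $4\pi^2/L$. The even bound is
\[
\frac{32K_{s_*}^2(2s_*^2-1)}{L}\approx\frac{112.4}{L},
\]
and is attained by the tangent field of Euler's figure-eight elastica. At zero total spin it is therefore the even sector that has the higher ground state. The rogue breather of \cite{rm}, whose energy is $16\pi^2/L$, lies strictly above this ground state.

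\section{Conclusion}
The least energy of a classical Heisenberg ring has been found for every total spin and momentum. Each sector has one ground state up to symmetry. It is a conical wave on a family of line segments in the $(m,\theta)$ plane and an elliptic wave elsewhere, and it is always orbitally stable. The excess energy of any other chain is given exactly by the sum rule, \eq{sum}. The even and odd sectors associated with the belt trick are topological for reflection symmetric chains, and their optimal energy bounds are given by \eq{two}. These results concern the classical continuum model. We make no claim here about the quantum spectrum studied in \cite{suth,ds}.

\appendix
\section{Asymptotics of the discriminant}
Put $\bm\Phi=g\bm\Psi g(0)^{-1}$. The matrix $g^{-1}g_x$ is anti-Hermitian and anticommutes with $\sigma_3$. Hence
\[
\bm\Psi_x=\begin{pmatrix}i\lambda&q\\-\bar q&-i\lambda\end{pmatrix}\bm\Psi,\qquad |q|=\tfrac12|\uvec{S}_x|,\qquad 2f=e^{-i\theta}\Psi_{11}(1)+e^{i\theta}\Psi_{22}(1).
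\]
This is the usual gauge transformation to the Zakharov--Shabat problem \cite{zt}. As $f$ is real on the real axis, it is enough to consider $\im\lambda\le0$. Let $(v,w)^T$ be a column of $e^{-i\lambda x}\bm\Psi$. Then $|v|,|w|\le1$, $v_x=qw$, and
\begin{align*}
w(x)&=w(0)e^{-2i\lambda x}-\int_0^xe^{-2i\lambda(x-s)}\bar q(s)v(s)\,ds,\\
v(x)&=v(0)+w(0)J(x,0)-\int_0^xJ(x,s)\bar q(s)v(s)\,ds,\qquad J(x,s)=\int_s^xq(t)e^{-2i\lambda(t-s)}\,dt .
\end{align*}
Let $\delta(\lambda)$ be the supremum of $|J|$ over $0\le s\le x\le1$. It tends to zero as $|\lambda|\to\infty$. For smooth $q$ this follows by integration by parts, and in general by approximation in $L^1$. Moreover $\delta(-iy)=o(y^{-1/2})$. This is clear for bounded $q$, and it extends to $q\in L^2$ by approximation, since $\delta(-iy)\le\|q\|_{L^2}/(2\sqrt y)$.

For the first column, $v=1+O(\delta)$. For the second, $v=O(\delta)$ and $w(1)=e^{-2i\lambda}+O(\delta)$. This proves \eq{finf}.

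Now let $\lambda=-iy$. For the second column, the Cauchy--Schwarz inequality gives $w(1)=e^{-2y}+O(\delta y^{-1/2})=o(y^{-1})$. For the first column,
\[
2y\,[1-v(1)]=\int_0^1q(x)\int_0^x2y\,e^{-2y(x-s)}\bar q(s)v(s)\,ds\,dx\longrightarrow\int_0^1|q|^2dx=\frac E4,
\]
because the kernel is an approximate identity on $L^2$ and $v\to1$ uniformly. This proves \eq{fE}.

\section{Spin modes from their discriminant}
Both proofs use polynomial solutions of the Lax equation, a standard device of finite-gap theory. For a vector ${\bf W}(x,\lambda)$, the relation ${\bf W}(x)\cdot\vec{\bm\sigma}=\bm\Phi(x)\,({\bf W}(0)\cdot\vec{\bm\sigma})\,\bm\Phi(x)^{-1}$ is equivalent to
\begin{equation}\label{laxW}
{\bf W}_x=-2\lambda\,\uvec{S}\times{\bf W}.
\end{equation}
For ${\bf W}=\lambda^2\uvec{S}+\lambda{\bf W}_1+{\bf W}_0$, this is \eq{top}.

\begin{proof}[Proof of Lemma~\ref{real}]
At $x=0$ we have ${\bf W}\cdot{\bf W}=X^2+Y^2=Q$, and \eq{laxW} conserves this identity. It implies that $|\uvec{S}|=1$ and that ${\bf W}_1$ is bounded, so the solution of \eq{top} exists for all $x$. The matrix
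\[
{\bf M}(\lambda)=f_*{\bf I}+iD\,{\bf W}(0,\lambda)\cdot\vec{\bm\sigma}
\]
is entire, with $\det{\bf M}=f_*^2+QD^2=1$ and ${\bf M}(0)={\bf I}$. We show that $\bm\Phi(1,\lambda)={\bf M}(\lambda)$.

For large $\lambda$, put ${\bf n}={\bf W}\cdot\vec{\bm\sigma}/\sqrt Q$, with $\sqrt Q\sim\lambda^2$. Then ${\bf n}^2={\bf I}$, and ${\bf n}={\bf S}+O(\lambda^{-1})$ is analytic at $\lambda=\infty$. As in \eq{frame}, solve $G_x=\frac12{\bf n}_x{\bf n}G$ to obtain $G(x,\lambda)\in{\rm SL}(2,\mathbb{C})$, analytic at infinity, with $G^{-1}{\bf n}G=\sigma_3$.

The matrix $\Xi=G(x)^{-1}\bm\Phi(x)G(0)$ commutes with $\sigma_3$, so it is diagonal, and it has determinant one. It satisfies
\[
\Xi_x\Xi^{-1}=i\lambda G^{-1}{\bf S}G-G^{-1}G_x=i\lambda\sigma_3+O(1).
\]
Hence $\Xi(1)=e^{i\chi\sigma_3}$ with $\chi=\lambda+O(1)$. Also ${\bf M}=G(0)e^{ip\sigma_3}G(0)^{-1}$, with $p=\lambda+O(1)$ by \eq{pinf}. The entire function
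\[
\bm\Phi(1,\lambda){\bf M}(\lambda)^{-1}=G(1)\,e^{i(\chi-p)\sigma_3}\,G(0)^{-1}
\]
is therefore bounded. By Liouville's theorem it equals its value ${\bf I}$ at $\lambda=0$.

Since ${\bf M}$ commutes with ${\bf W}(0)\cdot\vec{\bm\sigma}$, it follows that ${\bf W}(1,\lambda)={\bf W}(0,\lambda)$. The solution of \eq{top} thus has period $1$, and its discriminant is $\frac12\operatorname{tr}{\bf M}=f_*$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{rigid}]
Let $Q$ have degree $2d$. Write the monodromy matrix based at $x$ as
\[
\bm\Phi(x)\bm\Phi(1)\bm\Phi(x)^{-1}=f{\bf I}+i{\bf V}(x,\lambda)\cdot\vec{\bm\sigma}.
\]
The vector ${\bf V}$ is entire in $\lambda$, real for real $\lambda$, and satisfies ${\bf V}\cdot{\bf V}=QD^2$. On the real axis $|{\bf V}|=\sqrt Q\,|D|$. Since $D$ has only real zeros, ${\bf W}={\bf V}/D$ is entire.

On the circles $\Gamma_N$ we have ${\bf V}=O(e^{|\im\lambda|})$. By \eq{finf}, $QD^2=(1+o(1))\sin^2(\lambda-\theta)$ there. So ${\bf W}=O(|\lambda|^d)$ on these circles, and ${\bf W}$ is a real polynomial of degree at most $d$, with ${\bf W}\cdot{\bf W}=Q$. It satisfies \eq{laxW}. The highest power of $\lambda$ in that equation shows that the leading coefficient of ${\bf W}$, a unit vector, is $\pm\uvec{S}$. Changing the sign of $D$ if necessary, we take it to be $\uvec{S}$.

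If $d=1$, then ${\bf W}=\lambda\uvec{S}+{\bf W}_0$, with ${\bf W}_0$ constant and $\uvec{S}_x=2{\bf W}_0\times\uvec{S}$. The chain is not uniform, because $1-f^2$ has non-real zeros. It is therefore a rotated conical mode, and it is admissible by the count of zeros following \eq{conef}. The polynomial $Q$ fixes $|{\bf W}_0|$ and $\uvec{S}\cdot{\bf W}_0$, and hence fixes the chain up to a rotation.

If $d=2$, the chain solves \eq{top}. Write $Q=\lambda^4+2q_3\lambda^3+q_2\lambda^2+2q_1\lambda+q_0$ and $U=\uvec{S}\cdot{\bf W}_0$. The Gram matrix of $\uvec{S},{\bf W}_1,{\bf W}_0$ is
\[
\begin{pmatrix}1&q_3&U\\ q_3&q_2-2U&q_1\\ U&q_1&q_0\end{pmatrix}.
\]
Its determinant $F(U)$ is a cubic with leading coefficient $2$, determined by $Q$. Since $U_x=-2(\uvec{S}\times{\bf W}_1)\cdot{\bf W}_0$, we have $U_x^2=4F(U)$.

Suppose that $U$ were constant. Then $|\uvec{S}_x|^2=4(q_2-2U-q_3^2)$ would be constant too. As $|{\bf W}_0|^2=q_0>0$, the chain would be uniform or conical. The number of zeros of $1-f^2$ in the upper half plane would then be zero or odd, whereas it is two.

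So $U$ is not constant. The cubic $F$ vanishes at $\min U$ and at $\max U$, and is non-negative between them. Its leading coefficient is positive, so $\min U$ is its smallest root. At a point where $U$ is least, the three vectors are therefore coplanar, with a Gram matrix determined by $Q$. Two coplanar triples with the same Gram matrix differ by a proper rotation. After a translation and a rotation, any two chains with the same $Q$ thus give the same initial data for \eq{top}, and they coincide.
\end{proof}

\end{document}
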